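\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introcore}{Theorem~\ref{thm:core}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introsheaf}{Definition~\ref{def:sheaf}}

\DeclareMathOperator*{\colim}{colim}
\newcommand\Map{\mathrm{Map}}
\newcommand\Loc{\mathrm{Loc}}
\newcommand\Sh{\mathrm{Sh}}
\newcommand\PSh{\mathrm{PSh}}
\newcommand\el{\mathrm{el}}
\newcommand\cC{\mathscr{C}}
\newcommand\cD{\mathscr{D}}
\newcommand\cE{\mathscr{E}}
\newcommand\cF{\mathscr{F}}
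\newcommand\cG{\mathscr{G}}
\newcommand\cK{\mathscr{K}}
\newcommand\cS{\mathscr{S}}
\newcommand\cW{\mathscr{W}}
\newcommand\op{^{\mathrm{op}}}
\newcommand\arr{^{\to}}
\newcommand\diag{^{\Delta}}
\newcommand\sat{^{\mathsf{s}}}
\newcommand\stab{^{\mathsf{st}}}
\newcommand\bc{^{\mathsf{bc}}}
\newcommand\cgr{^{\mathsf{c}}}

\title{Higher Sheaves and Left-exact Localizations:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Anel, Biedermann, Finster and Joyal have shown that the left-exact localization of an $\infty$-topos generated by a set of maps $\Sigma$ is the reflection onto the $\Sigma$-sheaves, that is, onto the objects which are local for all base changes of all iterated diagonals of the maps in $\Sigma$.
We give a short proof of this theorem which uses neither modalities nor a plus-construction.
It rests on the fact that, in an $\infty$-topos, a pullback of colimits is a colimit of finite limits.
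\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A left-exact localization of a 1-topos is determined by the monomorphisms it inverts, and this is why its local objects can be described as the sheaves for a topology.
For $\infty$-topoi this description breaks down: a nontrivial left-exact localization may invert no monomorphism apart from the isomorphisms \cite[Section 6.5.2]{HTT}.
A sheaf condition which applies in general was found by Anel, Biedermann, Finster and Joyal \cite{ABFJ22}.

\bigskip

The purpose of this note is to give a short and self-contained proof of their two main results:
\begin{enumerate}
\item the description of the left-exact localization generated by a set of maps as a category of sheaves \cite[Theorem 4.3.3]{ABFJ22}, which is Theorem~\ref{thm:main} below;
\item the formula for the congruence generated by a class of maps \cite[Corollary 4.2.13]{ABFJ22}, which is Corollary~\ref{cor:generation} below.
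\end{enumerate}

\bigskip

From here on, ``category'' and ``topos'' stand for $\infty$-category and $\infty$-topos.
The \emph{diagonal} of a map $u:A\to B$ is the map $\Delta(u):A\to A\times_BA$.
For a class of maps $\Sigma$, let $\Sigma\diag$ consist of the maps $u,\Delta(u),\Delta(\Delta(u)),\dots$ with $u\in\Sigma$.

\begin{introsheaf}
An object of a topos $\cE$ is a \emph{$\Sigma$-sheaf} if it is local for all base changes of the maps in $\Sigma\diag$.
These objects span a full subcategory $\Sh(\cE,\Sigma)\subseteq\cE$.
\end{introsheaf}

\begin{intromain}
For any set of maps $\Sigma$ in a topos $\cE$, the category $\Sh(\cE,\Sigma)$ is a topos and there is an accessible left-exact reflector $\rho:\cE\to\Sh(\cE,\Sigma)$.
This reflector is universal among the cocontinuous left-exact functors inverting $\Sigma$, and the maps it inverts form the congruence generated by $\Sigma$.
\end{intromain}

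Here a class of maps is \emph{saturated} if it contains the isomorphisms and is closed under composition and under colimits in the arrow category $\cE\arr$.
It is a \emph{congruence} if it is also closed under finite limits in $\cE\arr$.
The existence of $\rho$ is formal, and the whole problem is to see that the saturated class of maps inverted by $\rho$ is a congruence.

\medskip

Let us call a class of maps \emph{$\Delta$-stable} if it is closed under base change and diagonals.
Each of these operations is applied to a single member of the class, so every class of maps has a largest $\Delta$-stable subclass.
Both main results follow quickly from the next statement.

\begin{introcore}
In a topos, the largest $\Delta$-stable subclass $\cK$ of a saturated class $\cW$ is a congruence.
\end{introcore}

\noindent Its proof goes as follows.
By maximality, $\cK$ is closed under composition as soon as the composites of maps in $\cK$ form a $\Delta$-stable class, and likewise for colimits.
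The case of composites is an exercise on pullbacks, and it implies that $\cK$ is closed under finite limits.
For colimits, the only real point is to express the diagonal of a colimit $u:A\to B$ of maps in $\cK$ as another such colimit.
Now $\Delta(u)$ is the pullback $1_A\times_u1_A$ in the topos $\cE\arr$, hence a pullback of colimits of objects of $\cK$.
This pullback can be formed in the presheaves on a small part of $\cK$, and there \emph{every} object is a colimit of representables (Lemma~\ref{lem:key}).

\bigskip

We close with a comparison with the two earlier proofs known to us.
The proof in \cite[Sections 3 and 4.1]{ABFJ22} first constructs the modality $(\mathscr L,\mathscr R)$ generated by $\Sigma\diag$.
It then proves descent for the maps in $\mathscr R$, characterizes the fiberwise $\mathscr R$-equivalences, and deduces a recognition criterion for left-exact modalities.
The proof of Anel and Leena Subramaniam \cite[Theorems 3.4.2 and 3.4.16]{ALS} develops a variant of Kelly's small object argument and identifies it with the transfinite iteration of a plus-construction.
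It then shows that this construction is left-exact for suitable generators.
The argument given here needs no factorization system, no sheaf of categories and no formula for the reflector.
Besides elementary category theory, it quotes three standard facts: localizations of presentable categories exist, colimits in a topos are universal, and filtered colimits of spaces commute with finite limits.

\medskip

Several ingredients are borrowed, and we reprove those that we use.
Lemma~\ref{lem:finite-limits} and the identities in Lemma~\ref{lem:strongly-saturated} come from \cite{ALS} and are also used in \cite{ABFJ22}.
Passing to a largest subclass is the method of \cite[Lemma 3.2.13]{ABFJ22}, where it is applied to base change alone.
The \emph{statement} of Theorem~\ref{thm:core} is essentially the description of the largest congruence in an acyclic class obtained in \cite{ABFJ24,ABFJ23} as a consequence of \cite{ABFJ22}.
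Proposition~\ref{prop:extension} is a standard step in the proof of Giraud's theorem, and the use of such extensions to govern the interaction of colimits with finite limits is the theme of \cite{GL}.
As in \cite{ALS} and in classical sheaf theory, left-exactness comes in the end from filtered colimits.
What is new, as far as we know, is to apply Proposition~\ref{prop:extension} to the arrow topos, and so to prove Theorem~\ref{thm:core} directly.

\section{Preliminaries}

\subsection{Conventions and notations}

Our terminology follows \cite{ABFJ22}, and our reference for higher categories is \cite{HTT}.
Categories are locally small and diagrams are small.
We write $\cS$ for the category of spaces, and $y:\cC\to\PSh(\cC)$ for the Yoneda embedding of a small category $\cC$.
Every presheaf is a colimit of representables, and a functor $F$ from $\cC$ to a cocomplete category has a unique cocontinuous extension $F_!$ to $\PSh(\cC)$ \cite[Section 5.1.5]{HTT}.
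A functor is \emph{left-exact} if it preserves finite limits, or equivalently the terminal object and pullbacks.

\medskip

A class of maps in $\cE$ is always considered up to isomorphism, and is identified with the full subcategory of the arrow category $\cE\arr$ that it spans.
Limits and colimits of maps are taken in $\cE\arr$, where they are computed on sources and targets separately.
We denote a morphism of $\cE\arr$ by the pair of its source and target components.
For instance, every map $u:A\to B$ comes with morphisms
\[
(1_A,u):1_A\to u
\qquad\text{and}\qquad
(u,1_B):u\to 1_B
\]
which are natural in $u$.

\subsection{Saturated classes and reflections}

\begin{definition}[Saturated class]
A class of maps in a cocomplete category is \emph{saturated} if it contains the isomorphisms and is closed under composition and colimits.
It is \emph{strongly saturated} if, in addition, it is closed under cobase change and has the 3-for-2 property.
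The smallest saturated class containing a class $\Lambda$ is denoted $\Lambda\sat$.
\end{definition}

An object $X\in\cE$ is \emph{local} for a class of maps $\Lambda$ if $\Map(u,X)$ is invertible for all $u\in\Lambda$.
These objects span a full subcategory $\Loc(\cE,\Lambda)$, which is closed under limits.
A \emph{reflector} is a left adjoint to the inclusion of a full subcategory, and it is \emph{accessible} if this inclusion is an accessible functor.
When $\cE$ is presentable, this amounts to saying that the subcategory is $\Loc(\cE,\Lambda)$ for some set $\Lambda$ \cite[Proposition 5.5.4.2]{HTT}.

\begin{proposition}[{\cite[Propositions 5.5.4.15 and 5.5.4.20]{HTT}}]
\label{prop:localization}
Let $\Lambda$ be a set of maps in a presentable category $\cE$.
There is an accessible reflector $\rho:\cE\to\Loc(\cE,\Lambda)$, and the maps inverted by $\rho$ form the smallest strongly saturated class containing $\Lambda$.
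For any presentable category $\cF$, composition with $\rho$ is an equivalence from the category of cocontinuous functors $\Loc(\cE,\Lambda)\to\cF$ to that of cocontinuous functors $\cE\to\cF$ inverting $\Lambda$.
\end{proposition}

\subsection{Topoi and pullbacks of colimits}

\begin{definition}[Topos {\cite[Definition 6.1.0.4]{HTT}}]
\label{def:topos}
A category $\cE$ is a \emph{topos} if, up to equivalence, it is a full subcategory of some presheaf category $\PSh(\cD)$ with an accessible left-exact reflector $\lambda:\PSh(\cD)\to\cE$.
\end{definition}

This agrees with the definition by descent adopted in \cite{ABFJ22}, see \cite[Theorems 6.1.0.6 and 6.1.3.9]{HTT}.
A topos $\cE$ is presentable, and its colimits are \emph{universal}: for every map $B'\to B$, the functor $B'\times_B-:\cE_{/B}\to\cE_{/B'}$ is cocontinuous.
A class of objects $\cG$ is a class of \emph{generators} if each object of $\cE$ is the colimit of a diagram with values in $\cG$.
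The objects $\lambda(y(D))$ form a set of generators.
The arrow category $\cE\arr$ is again a topos, as one sees by applying $\lambda$ to the arrows in $\PSh(\cD)\arr=\PSh(\cD\times[1]\op)$.

\medskip

The next result is well known.
We include a proof, since Definition~\ref{def:topos} allows a very short one.

\begin{proposition}[{\cite[Proposition 6.1.5.2]{HTT}}]
\label{prop:extension}
Let $\cC$ be a small category with finite limits and let $\cE$ be a topos.
If $F:\cC\to\cE$ is left-exact, then so is $F_!:\PSh(\cC)\to\cE$.
\end{proposition}

\begin{proof}
Suppose first that $\cE=\cS$, and let $\el(F)$ be the category of pairs $(C,x)$ with $C\in\cC$ and $x\in F(C)$.
We have
\[
F_!(P)=\colim_{(C,x)\in\el(F)\op}P(C),
\]
since the right hand side is cocontinuous in $P$ and restricts along $y$ to the functor $\colim_{(C,x)}\Map(C,-)=F$.
The category $\el(F)$ has finite limits, since $\cC$ has them and $F$ preserves them.
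Hence $F_!$ is a filtered colimit of evaluation functors.
It is left-exact, since filtered colimits of spaces commute with finite limits \cite[Proposition 5.3.3.3]{HTT}.

The case $\cE=\PSh(\cD)$ follows by evaluating at each object of $\cD$.
In general, let $\iota:\cE\to\PSh(\cD)$ be an inclusion with a left-exact reflector $\lambda$.
The functor $\lambda\circ(\iota F)_!$ is left-exact by the previous case.
It is cocontinuous and extends $\lambda\iota F=F$, so it is $F_!$.
\end{proof}

\begin{lemma}[Pullbacks of colimits]
\label{lem:key}
Let $\cF$ be a topos and let $\cK\subseteq\cF$ be a full subcategory closed under finite limits.
Let $X\to Z\leftarrow Y$ be natural transformations between three diagrams $I\to\cK$.
Then the object
\[
(\colim X)\times_{\colim Z}(\colim Y)
\]
of $\cF$ is the colimit in $\cF$ of a diagram with values in $\cK$.
\end{lemma}

\begin{proof}
Let $\cC\subseteq\cK$ be the full subcategory generated under finite limits by the values of $X$, $Y$ and $Z$.
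It is small, being obtained from a set of objects by countably many rounds of adjoining finite limits.
The inclusion $F:\cC\to\cF$ is left-exact.
Consider the presheaf
\[
P:=(\colim yX)\times_{\colim yZ}(\colim yY)\ \in\ \PSh(\cC).
\]
The functor $F_!$ preserves colimits, and it preserves pullbacks by Proposition~\ref{prop:extension}.
Hence the object of the statement is $F_!(P)$.
But $P$ is a colimit of representables, so $F_!(P)$ is a colimit of objects of $\cC$.
\end{proof}

\section{\texorpdfstring{$\Delta$}{Delta}-stable classes and congruences}

In this section and the next, $\cE$ is a topos.

\subsection{\texorpdfstring{$\Delta$}{Delta}-stable classes}

We begin with three familiar properties of diagonals.

\begin{lemma}
\label{lem:diagonals}
Let $u:A\to B$ and $v:B\to C$ be maps in $\cE$.
\begin{enumerate}
\item\label{diag:1} The diagonal of a base change of $u$ is a base change of $\Delta(u)$.
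\item\label{diag:2} For any maps $X\to A\leftarrow Y$, the map $X\times_AY\to X\times_BY$ is a base change of $\Delta(u)$.
\item\label{diag:3} The map $\Delta(vu)$ is $\Delta(u)$ followed by a base change of $\Delta(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{diag:1}
The functor $B'\times_B-$ preserves pullbacks.
Hence the diagonal of $B'\times_BA\to B'$ is the base change of $\Delta(u)$ along the projection $B'\times_B(A\times_BA)\to A\times_BA$.

\smallskip
\noindent\eqref{diag:2}
In any category with finite limits, $X\times_AY$ is the pullback of $A\to A\times A$ along $X\times Y\to A\times A$.
Apply this in $\cE_{/B}$.

\smallskip
\noindent\eqref{diag:3}
The map $\Delta(vu)$ factors as $A\to A\times_BA\to A\times_CA$.
Apply \eqref{diag:2} to $v$.
\end{proof}

\begin{definition}[$\Delta$-stable class]
We shall say that a class of maps is \emph{$\Delta$-stable} if, together with any map $u$, it contains $\Delta(u)$ and all base changes of $u$.
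\end{definition}

For a class of maps $\Sigma$, we put $\Sigma\diag=\{\Delta^n(u)\mid u\in\Sigma,\ n\geq0\}$, where $\Delta^0(u)=u$, and we write $\Sigma\stab$ for the class of all base changes of the maps in $\Sigma\diag$.
By Lemma~\ref{lem:diagonals}\eqref{diag:1}, $\Sigma\stab$ is the smallest $\Delta$-stable class containing $\Sigma$.
A union of $\Delta$-stable classes is $\Delta$-stable.
Hence every class $\cW$ has a largest $\Delta$-stable subclass, which consists of the maps $u$ such that $\{u\}\stab\subseteq\cW$.

\begin{lemma}[{cf.\ \cite[Theorem 3.4.11]{ALS}, \cite[Lemma 4.1.7]{ABFJ22}}]
\label{lem:finite-limits}
Let $\cK$ be a class of maps containing the isomorphisms and closed under composition.
Then $\cK$ is $\Delta$-stable if and only if it is closed under finite limits.
\end{lemma}

\begin{proof}
If $u'$ is the base change of $u:A\to B$ along $B'\to B$, then in $\cE\arr$ we have
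\begin{equation}
\label{eq:pullbacks}
u'=1_{B'}\times_{1_B}u
\qquad\text{and}\qquad
\Delta(u)=1_A\times_u1_A,
\end{equation}
as one checks on sources and targets.
So $\cK$ is $\Delta$-stable if it is closed under finite limits.

Conversely, suppose that $\cK$ is $\Delta$-stable.
It contains the terminal object of $\cE\arr$, which is an isomorphism.
The pullback of a cospan $u_1\to u_0\leftarrow u_2$ of maps $u_i:A_i\to B_i$ in $\cK$ is the composite
\[
A_1\times_{A_0}A_2\longrightarrow A_1\times_{B_0}A_2\longrightarrow B_1\times_{B_0}A_2\longrightarrow B_1\times_{B_0}B_2.
\]
The first map is a base change of $\Delta(u_0)$ by Lemma~\ref{lem:diagonals}\eqref{diag:2}, and the other two are base changes of $u_1$ and $u_2$.
Thus the composite belongs to $\cK$.
\end{proof}

\subsection{Congruences}

\begin{definition}[Congruence {\cite[Definition 4.2.1]{ABFJ22}}]
A \emph{congruence} in $\cE$ is a saturated class which is closed under finite limits.
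The smallest congruence containing a class $\Sigma$ is denoted $\Sigma\cgr$.
\end{definition}

\begin{lemma}
\label{lem:strongly-saturated}
Every congruence is $\Delta$-stable and strongly saturated.
\end{lemma}

\begin{proof}
It is $\Delta$-stable by Lemma~\ref{lem:finite-limits}.
It is closed under cobase change, since the cobase change of $u:A\to B$ along $A\to A'$ is the pushout $1_{A'}\sqcup_{1_A}u$.
It has the 3-for-2 property, since it is closed under composition and since for $u:A\to B$ and $v:B\to C$ we have
\[
u=vu\times_v1_B
\qquad\text{and}\qquad
v=vu\sqcup_u1_B,
\]
where the morphisms $u\to vu\to v$ are $(1_A,v)$ and $(u,1_C)$.
\end{proof}

We now come to the central step.

\begin{theorem}
\label{thm:core}
In a topos, the largest $\Delta$-stable subclass $\cK$ of a saturated class $\cW$ is a congruence.
\end{theorem}

\begin{proof}
Consider the following three classes: the isomorphisms, the composites of two maps in $\cK$, and the colimits of diagrams in $\cK$.
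They are contained in $\cW$, since $\cW$ is saturated.
We shall see that each of them is $\Delta$-stable, and is therefore contained in $\cK$.

\smallskip
\noindent\emph{Isomorphisms.}
The base changes and the diagonal of an isomorphism are isomorphisms.

\smallskip
\noindent\emph{Composites.}
Let $u$ and $v$ be composable maps in $\cK$.
A base change of $vu$ is a base change of $u$ followed by a base change of $v$.
The diagonal of $vu$ is $\Delta(u)$ followed by a base change of $\Delta(v)$, by Lemma~\ref{lem:diagonals}\eqref{diag:3}.
In both cases we obtain a composite of two maps in $\cK$.

\smallskip
Thus $\cK$ contains the isomorphisms and is closed under composition.
By Lemma~\ref{lem:finite-limits}, it is closed under finite limits.

\smallskip
\noindent\emph{Colimits.}
Let $u:A\to B$ be the colimit of a diagram of maps $u_i:A_i\to B_i$ in $\cK$.
Since colimits are universal, the base change of $u$ along a map $B'\to B$ is the colimit of the maps $B'\times_BA_i\to B'\times_BB_i$.
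These belong to $\cK$, being base changes of the $u_i$.
Next, the morphism $1_A\to u$ is the colimit of the natural morphisms $1_{A_i}\to u_i$, so \eqref{eq:pullbacks} gives
\[
\Delta(u)=(\colim 1_{A_i})\times_{\colim u_i}(\colim 1_{A_i}).
\]
The maps $1_{A_i}$ and $u_i$ all lie in $\cK$, which is a full subcategory of the topos $\cE\arr$ closed under finite limits.
By Lemma~\ref{lem:key}, $\Delta(u)$ is the colimit of a diagram in $\cK$.

\smallskip
Thus $\cK$ is also closed under colimits, and it is a congruence.
\end{proof}

\begin{remark}
In general $\Delta(u)$ is not the colimit of the maps $\Delta(u_i)$.
For example, the map $S^0\to1$ in $\cS$ is not a monomorphism, although it is the pushout of the monomorphisms $1_1\leftarrow(\emptyset\to1)\to1_1$.
The diagram supplied by Lemma~\ref{lem:key} has a new indexing category, about which nothing needs to be known.
\end{remark}

\section{Generation of congruences and higher sheaves}

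\subsection{Generation of congruences}

Fix a class of generators $\cG$ of $\cE$.
For a class of maps $\Sigma$, let $(\Sigma\diag)\bc$ be the class of those base changes of maps in $\Sigma\diag$ whose target lies in $\cG$.
In other words, these are the maps in $\Sigma\stab$ with target in $\cG$.

\begin{lemma}
\label{lem:generators}
Every map in $\Sigma\stab$ is a colimit of maps in $(\Sigma\diag)\bc$.
\end{lemma}

\begin{proof}
Given $u:A\to B$ in $\Sigma\stab$, write $B=\colim G_i$ with $G_i\in\cG$.
Since colimits are universal, $u$ is the colimit of its base changes $A\times_BG_i\to G_i$.
\end{proof}

\begin{corollary}
\label{cor:generation}
For any class of maps $\Sigma$ in a topos, we have
\[
\Sigma\cgr=(\Sigma\stab)\sat=((\Sigma\diag)\bc)\sat.
\]
\end{corollary}

\begin{proof}
The second equality follows from Lemma~\ref{lem:generators}.
We have $(\Sigma\stab)\sat\subseteq\Sigma\cgr$, since $\Sigma\cgr$ is $\Delta$-stable and saturated.
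Conversely, the largest $\Delta$-stable subclass of $(\Sigma\stab)\sat$ contains $\Sigma\stab$, and it is a congruence by Theorem~\ref{thm:core}.
Hence it contains $\Sigma\cgr$.
\end{proof}

\begin{remark}
The smallest saturated class $(\Sigma\diag)^{\mathsf a}$ which contains $\Sigma\diag$ and is closed under base change lies between $(\Sigma\stab)\sat$ and $\Sigma\cgr$.
So we also obtain the formula $\Sigma\cgr=(\Sigma\diag)^{\mathsf a}$.
In \cite{ABFJ22} this formula is derived from a recognition criterion involving only first diagonals \cite[Theorem 4.1.9]{ABFJ22}.
That intermediate result is neither used nor reproved here.
\end{remark}

\subsection{Higher sheaves}

\begin{definition}[$\Sigma$-sheaf {\cite[Definition 4.3.1]{ABFJ22}}]
\label{def:sheaf}
An object of $\cE$ is a \emph{$\Sigma$-sheaf} if it is local for all base changes of the maps in $\Sigma\diag$.
These objects span the full subcategory $\Sh(\cE,\Sigma):=\Loc(\cE,\Sigma\stab)$.
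\end{definition}

\begin{theorem}[{\cite[Theorem 4.3.3]{ABFJ22}}]
\label{thm:main}
The following hold for any set of maps $\Sigma$ in a topos $\cE$.
\begin{enumerate}
\item\label{main:1} There is an accessible reflector $\rho:\cE\to\Sh(\cE,\Sigma)$.
\item\label{main:2} A map is inverted by $\rho$ if and only if it belongs to $\Sigma\cgr$.
\item\label{main:3} The functor $\rho$ is left-exact, and $\Sh(\cE,\Sigma)$ is a topos.
\item\label{main:4} For any topos $\cF$, composition with $\rho$ is an equivalence from the category of cocontinuous left-exact functors $\Sh(\cE,\Sigma)\to\cF$ to that of cocontinuous left-exact functors $\cE\to\cF$ inverting $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\cG$ to be a set.
Then $\Lambda:=(\Sigma\diag)\bc$ is a set up to isomorphism, since $\cE$ is locally small.

\smallskip
\noindent\eqref{main:1}
We have $\Sh(\cE,\Sigma)=\Loc(\cE,\Lambda)$ by Lemma~\ref{lem:generators}, since $\Map(-,X)$ takes colimits to limits.
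So $\rho$ is given by Proposition~\ref{prop:localization}.

\smallskip
\noindent\eqref{main:2}
We have $\Sigma\cgr=\Lambda\sat$ by Corollary~\ref{cor:generation}, and this class is strongly saturated by Lemma~\ref{lem:strongly-saturated}.
It is therefore the smallest strongly saturated class containing $\Lambda$, which is the class of maps inverted by $\rho$.

\smallskip
\noindent\eqref{main:3}
Let $(X_i)$ be a finite diagram in $\cE$.
The units $X_i\to\rho(X_i)$ are inverted by $\rho$.
So is their limit $\lim X_i\to\lim\rho(X_i)$, by \eqref{main:2}, since $\Sigma\cgr$ is closed under finite limits.
The target of this map is a $\Sigma$-sheaf, hence the induced map $\rho(\lim X_i)\to\lim\rho(X_i)$ is invertible.
This shows that $\rho$ is left-exact.
Composing $\rho$ with an accessible left-exact reflector $\PSh(\cD)\to\cE$ exhibits $\Sh(\cE,\Sigma)$ as a topos.

\smallskip
\noindent\eqref{main:4}
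The functor $\rho$ is cocontinuous and left-exact, and it inverts $\Sigma$.
So composition with $\rho$ is a functor between the two stated categories, and it is fully faithful by Proposition~\ref{prop:localization}.
Let $\phi:\cE\to\cF$ be a cocontinuous left-exact functor inverting $\Sigma$.
It preserves diagonals and base changes, so it inverts $\Lambda$.
By Proposition~\ref{prop:localization} again, $\phi\simeq\psi\rho$ for a cocontinuous functor $\psi$.
If $\iota$ denotes the inclusion of $\Sh(\cE,\Sigma)$ in $\cE$, then $\psi\simeq\psi\rho\iota\simeq\phi\iota$.
Hence $\psi$ is left-exact, since $\phi$ and $\iota$ are.
\end{proof}

\end{document}
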